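\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\SO}{\mathbf{SO}}
\DeclareMathOperator{\Fix}{Fix}

\title{Absolutely Irreducible Actions Without Odd Dimensional Fixed Point Spaces: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A conjecture attributed to Ize says that every absolutely irreducible real
representation has an odd dimensional fixed point space. Lauterbach and
Matthews refuted it with three infinite series of finite subgroups of
$\SO(4)$, whose isotropy subgroups and normalizers they determined. We give a
short proof of their complete theorem. Sylow's theorem reduces each series to
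a single group of order $16$, and the isotropy is then read off from the
involutions of that group. The same idea gives infinitely many
counterexamples in every dimension divisible by $4$, as Lauterbach and
Matthews conjectured.
\end{abstract}

\section{Introduction}

When a fully symmetric steady state of an equivariant system loses stability
through a zero eigenvalue, the symmetry group $G$ generically acts
\emph{absolutely irreducibly} on the critical eigenspace $V$: the only linear
maps of $V$ commuting with $G$ are the real scalars. Suppose that the
eigenvalue crosses zero transversally and that
\[
\Fix(H)=\{x\in V\mid hx=x\text{ for all }h\in H\}
\]
has odd dimension for some subgroup $H$. Then a degree argument yields
bifurcating steady states, see Chossat and Lauterbach \cite{ChL}. Field
\cite{Fd} attributes to Ize the assertion that such a subgroup always exists.
For the role of this parity condition in global bifurcation see Ghanem
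\cite{Gh}.

Lauterbach and Matthews \cite{LM} disproved the assertion by means of three
series of groups of order $16m$, $m$ odd, acting on $\R^4$. Their proof starts
from a freely acting cyclic subgroup of order $4m$ and climbs through two
extensions of index $2$. For each series it finds the involutions coset by
coset and constructs conjugations between them, with $m$ as a parameter. It
also uses a criterion for absolute irreducibility and several lemmas on fixed
vectors and conjugacy of quaternions. Lauterbach \cite{L} and Lauterbach and
Schwenker \cite{LS} found further series in dimensions $4$ and $8$ by
computing with generators and relations. Podvigina and Chossat \cite{PC} gave
a different approach: working from the classification of the finite subgroups
of $\mathbf{O}(4)$, they list those that act irreducibly and have no one
dimensional fixed point space.

We keep from \cite{LM} the idea of a freely acting cyclic subgroup, but use
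only its odd part, of order $m$. This subgroup has a complement of order $16$
which is independent of $m$. Consequently every stabilizer of a nonzero vector
is a $2$-group, and the involutions need to be found only for $m=1$. The
complements are the semidihedral group, the dihedral group and the Pauli
group. They have one, two and three classes of noncentral involutions, and
this is why the three series have one, two and three isotropy types. The only
tools are Sylow's theorem and the fact that a nontrivial $2$-group has a
nontrivial center.

Section~\ref{sec:quat} fixes the notation. The theorem of Lauterbach and
Matthews is stated in Section~\ref{sec:series} and proved in
Section~\ref{sec:proofs}. Section~\ref{sec:higher}, which is not needed for
that proof, applies the idea in higher dimensions.

\section{Quaternion notation}\label{sec:quat}

Identify $\R^4$ with the quaternions $\HH\supset\C$. Two unit quaternions
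$l,r$ define the element
\[
[l,r]:x\mapsto l\,x\,\bar r
\]
of $\SO(4)$. Pairs multiply entry by entry, and $[-l,-r]$ is the only other
pair giving the same map \cite{CS}. (We use the convention of \cite{LS}. In
\cite{CS,LM} the symbol $[l,r]$ denotes the inverse map, so a list of pairs
generates the same group in either convention.) We write $\id=[1,1]$,
$e_n=e^{\pi i/n}$ and $Q_8=\{\pm1,\pm i,\pm j,\pm k\}$. Recall that
$jz=\bar zj$ and $kz=\bar zk$ for $z\in\C$. Since $\HH$ has no zero divisors,
\begin{equation}\label{eq:free}
\text{a left multiplication $[q,1]\neq\id$ fixes no nonzero vector.}
\end{equation}

We call an involution of $\SO(4)$ other than $-\id$ a \emph{half-turn}. As its
determinant is $1$, its eigenvalues are $1,1,-1,-1$, so its fixed point space
is a plane. The centralizer of $s$ in a group $G$ is denoted by $Z_G(s)$.

\section{The three series of groups}\label{sec:series}

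For an integer $m\ge1$ put
\begin{align*}
G_1(m)&=\langle[e_m,1],\,[1,i],\,[1,j],\,[j,e_4]\rangle,\\
G_2(m)&=\langle[e_m,1],\,[1,i],\,[e_{2m},j],\,[j,e_4]\rangle,\\
G_3(m)&=\langle[e_m,1],\,[1,i],\,[1,j],\,[j,1]\rangle.
\end{align*}
For odd $m\ge3$ these are the groups of \cite{LM}. A \emph{nontrivial isotropy
subgroup} is a stabilizer $\Sigma\ne\{\id\}$ of a nonzero vector, and an
\emph{isotropy type} is a conjugacy class of such subgroups.

\begin{thm}[Lauterbach and Matthews {\cite[Theorem 3.2]{LM}}]\label{thm:main}
Let $G=G_\nu(m)$ with $\nu\in\{1,2,3\}$ and $m\ge3$. In parts 2--4 let $m$ be
odd.
\begin{enumerate}
\item $G$ acts absolutely irreducibly on $\R^4$.
\item Nontrivial isotropy subgroups exist. Each has order $2$ and a two
dimensional fixed point space.
\item There are exactly $\nu$ isotropy types.
\item The normalizer $N$ of a nontrivial isotropy subgroup $\Sigma$ acts on
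the plane $\Fix(\Sigma)$ as the group generated by a rotation through an
angle $\theta$, as follows.
\begin{enumerate}
\item For $\nu=1$ we have $N\cong\Z_2\times\Z_2$ and $\theta=\pi$.
\item For $\nu=2$ one type has $N\cong\Z_2\times\Z_2$ and $\theta=\pi$, and
the other has $N\cong\Z_2\times\Z_{2m}$ and $\theta=\pi/m$.
\item For $\nu=3$ all three types have $N\cong\Z_2\times\Z_4$ and
$\theta=\pi/2$.
\end{enumerate}
\end{enumerate}
\end{thm}

In particular, for odd $m\ge3$ every subgroup of $G$ has a fixed point space
of dimension $0$, $2$ or $4$.

\section{Proofs}\label{sec:proofs}

Parts 2--4 come from the following table. We verify it for $m=1$, where
$e_m=-1$, and then transfer it to all odd $m$.
\[
\begin{array}{|c|c|c|}
\hline
\nu&\text{half-turn }s&q\\
\hline
1&[j,e_4j]&-1\\
\hline
2&[-k,e_4j]&-1\\
 &[i,j]&e_m\\
\hline
3&[j,i],\ [j,j],\ [j,k]&j\\
\hline
\end{array}
\]
We say that \emph{the table holds} for $G=G_\nu(m)$ if each conjugacy class of
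half-turns in $G$ contains exactly one of the $\nu$ listed elements $s$, and
\[
Z_G(s)=\langle s\rangle\times\langle[q,1]\rangle.
\]

\begin{lem}\label{lem:sixteen}
The group $P=G_\nu(1)$ has order $16$, and the table holds for it.
\end{lem}

\begin{proof}
Let $\nu=1$ or $2$. Put $a=[j,e_4]$, and put $b=[1,j]$ or $b=[i,j]$
respectively. Since $a^4=-\id$ and $a^6=[1,i]$, we have $P=\langle a,b\rangle$.
Moreover
\[
bab^{-1}=a^3,\quad b^2=-\id\quad(\nu=1),\qquad\quad
bab^{-1}=a^{-1},\quad b^2=\id\quad(\nu=2).
\]
So $P$ consists of the eight powers $a^n$, none of which is a half-turn, and
the eight elements $a^nb$. Conjugating $a^nb$ by $a$ shifts $n$ by $\pm2$, and
conjugating it by $b$ preserves the parity of $n$. Hence the elements $a^nb$
form two classes of size $4$, those of $ab$ and $b$. The element $ab$, equal
to $[j,e_4j]$ or $[-k,e_4j]$, has square $[-1,-1]=\id$ and is a half-turn,
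while $b$ is a half-turn only for $\nu=2$. The centralizer of each half-turn
$s$ has order $16/4$, so it is $\langle s\rangle\times\langle-\id\rangle$.

For $\nu=3$ the generator $[j,1]$ is central, and $P$ consists of the $16$
elements $[1,r]$ and $[j,r]$ with $r\in Q_8$. The half-turns are the $[j,r]$
with $r^2=-1$. The class of such an $r$ in $Q_8$ is $\{\pm r\}$, so they form
three classes of size $2$. The centralizer of each half-turn $s$ has order
$16/2$, so it is $\langle s\rangle\times\langle[j,1]\rangle$.
\end{proof}

\begin{lem}\label{lem:odd}
Let $m$ be odd, $G=G_\nu(m)$, and $C=\{[\zeta,1]\mid\zeta\in\C,\ \zeta^m=1\}$.
Then $G=C\rtimes P$, and the table holds for $G$.
\end{lem}

\begin{proof}
As $m$ is odd,
\[
\langle[e_m,1]\rangle=\langle-\id\rangle\times C
\qquad\text{and}\qquad
[e_m,1]^{(m-1)/2}\,[e_{2m},j]=[i,j].
\]
Hence $G$ is generated by $C$ and $P$. Each generator of $P$ centralizes or
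inverts $C$, and $|C|=m$ is prime to $16$. Thus $G=C\rtimes P$.

By Sylow's theorem every half-turn of $G$ is conjugate to one in $P$. Suppose
that $gsg^{-1}=s'$ with $s,s'\in P$, and write $g=ch$ with $c\in C$, $h\in P$.
Reducing modulo $C$ gives $hsh^{-1}=s'$. So distinct classes of $P$ remain
distinct in $G$, and the case $s'=s$ shows that $Z_G(s)=Z_C(s)Z_P(s)$. For
$s=[i,j]$ we have $Z_C(s)=C$, which enlarges the factor $\langle-\id\rangle$
to $\langle[e_m,1]\rangle$. Every other $s$ in the table inverts $C$, so
$Z_C(s)$ is trivial.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:main}}

1. The real linear span of $G$ is an algebra. It contains $[e_m,1]$ and
$[1,i]$, and $e_m$ is not real, so it contains $[z,w]$ for all unit complex
numbers $z,w$. Multiplying the other two generators by such elements, we find
that it contains $[1,j]$ and $[j,1]$. A linear map $A$ commuting with $G$
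therefore commutes with left and right multiplication by $i$ and $j$, and
hence by every quaternion. This gives $A(x)=xA(1)=A(1)x$ for all $x\in\HH$.
Thus $A(1)$ is real and $A$ is a scalar.

\medskip\noindent
2. Let $\Sigma$ be a nontrivial isotropy subgroup. By \eqref{eq:free} it meets
$C$ trivially, so it embeds in $G/C\cong P$ and is a $2$-group. Its center
therefore contains an involution $s$, and $s\ne-\id$ because $s$ fixes a
nonzero vector. After a conjugation $s$ is in the table, and then
\[
\langle s\rangle\subset\Sigma\subset Z_G(s)
=\langle s\rangle\times\langle[q,1]\rangle.
\]
By \eqref{eq:free} again, $\Sigma$ meets the second factor trivially. Hence
$\Sigma=\langle s\rangle$, and $\Fix(\Sigma)$ is a plane. Conversely, every
half-turn in $G$ fixes a nonzero vector, and by what we have just shown it
generates the stabilizer of that vector.

\medskip\noindent
3. The isotropy types thus correspond to the $\nu$ classes of half-turns.

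\medskip\noindent
4. The normalizer of $\langle s\rangle$ is
$Z_G(s)=\langle s\rangle\times\langle[q,1]\rangle$. On the plane $\Fix(s)$ the
first factor acts trivially, and $[q,1]$ turns every vector through the angle
$\theta$ with $\cos\theta=\operatorname{Re}q$. For $q=-1,\ e_m,\ j$ the order
of $[q,1]$ is $2,\ 2m,\ 4$ and the angle is $\pi,\ \pi/m,\ \pi/2$. \qed

\begin{rem}
The structural statements of \cite[Theorem 3.1]{LM} are also visible from
$G=C\rtimes P$. The group has order $16m$, and $G_\nu(m)\subset G_\nu(m')$ if
$m$ divides the odd number $m'$. The closure of the union over odd $m$ is $TP$,
where $T$ is the circle group $\{[e^{i\phi},1]\}$, whose infinitesimal
generator is $x\mapsto ix$. This closure is the same for $\nu=1$ and $\nu=2$,
since the two elements $b$ differ by $J=[i,1]\in T$. The generator with left
entry $j$ anticommutes with $J$, and the other generators commute with it. So
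$Z_G(J)=CZ_P(J)$ has index $2$ in $G$, the closure $TZ_P(J)$ of the union of
these subgroups has index $2$ in $TP$, and in both cases the other coset
anticommutes with $J$.
\end{rem}

\section{Dimensions divisible by four}\label{sec:higher}

On the basis of a computer search, Lauterbach and Matthews
\cite[Section 7]{LM} conjectured that there are infinitely many
counterexamples in each dimension divisible by $4$. The earlier infinite
series known to us lie in dimensions $4$ and $8$ \cite{LM,L,LS,PC}.

For the third series the absence of odd dimensional fixed point spaces has a
particularly short explanation. A subgroup fixing a nonzero vector is
conjugate into $P$, and $P$ commutes with the complex structure $[j,1]$. This
argument does not depend on the dimension. The maps $c$ and $t$ below extend
to $n$ blocks two of the generators that Lauterbach and Schwenker \cite{LS}
use on $\R^8$.

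\begin{thm}\label{thm:higher}
Let $n\ge1$ and let $p\equiv1\pmod{2n}$ be a prime. There is a group of order
$16np$ acting faithfully and absolutely irreducibly on $\R^{4n}$, all of whose
subgroups have even dimensional fixed point spaces.
\end{thm}

By Dirichlet's theorem there are infinitely many such primes for each $n$, so
the conjecture follows.

\begin{proof}
Let $\zeta=e^{2\pi i/p}$ and choose an integer $\rho$ of multiplicative order
$2n$ modulo $p$, so that $\rho^n\equiv-1$. On $\HH^n=\R^{4n}$ define
\begin{align*}
c(x_0,\dots,x_{n-1})&=(\zeta x_0,\ \zeta^{\rho}x_1,\ \dots,\
\zeta^{\rho^{n-1}}x_{n-1}),\\
t(x_0,\dots,x_{n-1})&=(x_1,\ \dots,\ x_{n-1},\ jx_0).
\end{align*}
Let $R$ be the group of right multiplications by $Q_8$, which commutes with
$c$ and $t$. The map $I=t^n$ is left multiplication by $j$. So $t$ has order
$4n$ and $\langle t\rangle\cap R=\{\pm\id\}$, and $P=\langle t\rangle R$ has
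order $16n$, which is prime to $p$. From $j\zeta=\zeta^{\rho^n}j$ we get
$tct^{-1}=c^\rho$. We take $G=\langle c\rangle\rtimes P$.

Let $A$ commute with $G$. On the $r$-th summand of $\HH^n$ the map $c+c^{-1}$
is the scalar $2\cos(2\pi\rho^r/p)$. These $n$ scalars are distinct, because
the $2n$ residues $\pm\rho^r$ are. So $A$ preserves each summand. There it
commutes with left multiplication by $\zeta^{\rho^r}$ and $j$ and with right
multiplication by $i$ and $j$, so it is a real scalar as in part~1 of
Theorem~\ref{thm:main}. Since $A$ commutes with $t$, it is the same scalar on
all summands.

Now let $H$ be a subgroup with $\Fix(H)\ne\{0\}$. By \eqref{eq:free} it meets
$\langle c\rangle$ trivially, so $|H|$ divides $16n$ and is invertible modulo
$p$. The standard averaging argument shows that $H$ is conjugate into $P$.
Indeed, identify the coset $c^uP$ with $u\in\Z/p\Z$. Then $G$ acts on the
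cosets by affine maps, so $H$ fixes the point $|H|^{-1}\sum_{h\in H}h(0)$ and
lies in a conjugate of $P$. We may therefore assume $H\subset P$. Then $I$
commutes with $H$ and preserves $\Fix(H)$. As $I^2=-\id$, this space has even
dimension.
\end{proof}

For $n=1$ the group is $G_3(p)$. For $n=2,3,5$ the smallest orders obtained
are $160$, $336$ and $880$, which are also the smallest orders in the tables of
\cite{LM} for dimensions $8$, $12$ and $20$. The companion conjecture of
\cite{LM}, that there are no counterexamples in dimensions $2$ mod $4$, is not
addressed here. Ruan \cite{Ru} proved it for finite solvable groups in
dimension~$6$.

\end{document}
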